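# Rapid qubit readout by elastic scattering of a single quantum fluxon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast and gentle qubit readout is needed for quantum error correction. Recent simulations showed that one ballistic fluxon can read a fluxonium in under a nanosecond, but they treated the fluxon classically and therefore gave no error probability. We propose a simpler circuit and analyze it with a quantum fluxon. A heavy fluxonium is connected across six cells of a uniform long Josephson junction. One qubit state presents a shallow well to the fluxon, the other a high barrier, and the fluxon is too slow to create a plasmon in either the line or the qubit. In a collective-coordinate model we prove that the assignment error is below $6\times10^{-7}$ after 0.9 ns, including tunneling, above-barrier reflection and late arrival. Energy conservation and a leading-order treatment of phase slips limit the backaction to $7\times10^{-8}$. The earlier simulations gave $4\times10^{-5}$ for the same qubit and $10^{-3}$ for a standard fluxonium. All results are analytical.

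## I. Introduction

Measurement is among the slowest and least accurate operations on a superconducting qubit. The prevalent dispersive readout [1] has been shortened to below 100 ns [2], but its microwave tone can drive a qubit such as the fluxonium out of the computational space [3]. A microwave-free method based on flux-qubit annealing has recently reached fidelities above 99% in 10 ns [4].

A ballistic fluxon in a long Josephson junction (LJJ) can be faster still. Averin, Rabenstein and Semenov [5] proposed encoding the qubit state either in the fluxon's delay or in whether it is transmitted. They described the fluxon as a quantum particle and noted that a slow fluxon cannot emit plasmons, the small oscillations of the line. We use both ideas. Their analysis was for a general scattering potential, and most later work concerns the time-delay mode [6–8].

The closest work is that of Wustmann and Osborn [9]. They connected a fluxonium to a three-junction interface between two LJJs and found, by simulation, parameters for which the qubit state decides between transmission and reflection. The estimated readout time is below 1 ns. The backaction is about $10^{-3}$ for a standard fluxonium and $\lesssim4\times10^{-5}$ for a heavy one. Since their fluxon is classical, its transmission probability is 0 or 1 by construction, and the assignment error is left open.

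In this study we keep their heavy fluxonium and its galvanic coupling, but remove the interface. The qubit instead spans a section of the line comparable in length to the fluxon. The two qubit states then produce potentials that differ by more than the plasmon energy. A fluxon can thus be slow enough to scatter elastically and still lie far from the barrier top, so that both wrong outcomes are exponentially unlikely.

Section II describes the circuit, and Sec. III reduces it to one fluxon coordinate. Section IV gives the quantum bounds on assignment error and backaction. Section V compares them with earlier work and states their limits. Derivations are in the appendices.

## II. Circuit

### A. Fluxonium qubit across a section of an LJJ

The LJJ is a uniform chain of Josephson junctions (JJs) with phases $\phi_j$ and spacing $a$. Each JJ connects a node of an inductive rail to ground. The fluxonium [10], a JJ with phase $\phi_q$ in series with a superinductor, is attached between nodes $j=-3$ and $j=3$. Its loop is therefore biased by the external flux $\varphi_{\rm ext}$ and by

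$$\phi^B=\phi_{-3}-\phi_{3}.$$

A fluxon arrives from the left. A detector on the right reports the ground state $n=0$ if it receives the fluxon, and $n=1$ otherwise.

### B. The Lagrangian

We give all JJs, including that of the qubit, the same Josephson energy $E_J$ and charging energy $E_c$. With $E_L$ the energy of the superinductor and $\lambda_J$ the Josephson penetration depth,

$$
\begin{aligned}
\mathcal L={}&\sum_j\Big[\frac{\hbar^2\dot\phi_j^2}{16E_c}-\frac{E_J\lambda_J^2}{2a^2}(\phi_{j+1}-\phi_j)^2-E_J(1-\cos\phi_j)\Big]\\
&+\frac{\hbar^2\dot\phi_q^2}{16E_c}-E_J(1-\cos\phi_q)-\frac{E_L}{2}(\phi_q-\varphi_{\rm ext}-\phi^B)^2 .
\end{aligned}\tag{1}
$$

### C. Fluxons and plasmons in the LJJ

The line has plasma frequency $\omega_J=\sqrt{8E_JE_c}/\hbar$, limiting velocity $c=\lambda_J\omega_J$ and energy scale $E_0=E_J\lambda_J/a$. From here on, lengths are in units of $\lambda_J$. A slow fluxon centered at $X$ has the profile

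$$\phi(x)=4\arctan e^{X-x}\tag{2}$$

and the mass $8E_0/c^2$. At wave number $k$ its kinetic energy is $E_rk^2$, where $E_r=(\hbar\omega_J)^2/16E_0$. Its velocity is $v/c=\beta^2k/8$, where $\beta^2=\hbar\omega_J/E_0$ measures the quantum fluctuations.

### D. Parameters for readout

The qubit, its bias and the discreteness of the line are those of case (B) in Ref. [9]. Because we build the line from copies of the qubit JJ, its plasma frequency is about three times higher than in that work.

**Table I.** Circuit parameters. Energies are divided by $h$, and $\Delta$ is the qubit splitting at half a flux quantum.

| Taken from Ref. [9] | | Resulting LJJ | |
|---|---|---|---|
| $E_J$ | 78.6 GHz | $\hbar\omega_J$ | 44.2 GHz |
| $E_c$ | 3.1 GHz | $E_0$ | 208 GHz |
| $E_L$ | 2.3 GHz | $E_r$ | 0.586 GHz |
| $\varphi_{\rm ext}$ | $1.2\pi$ | $\beta^2$ | 0.21 |
| $\hbar\omega_{01}$ | 8.76 GHz | cell inductance | 0.30 nH |
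| $\Delta$ | 0.36 MHz | section length $\ell$ | $6/\sqrt7$ |
| $\lambda_J/a$ | $\sqrt7$ | $E_L/E_0$ | 0.011 |

The plasmon of the qubit has energy $\sqrt{8E_c(E_J+E_L)}-E_c\approx h\times42$ GHz. The plasmon band of the line begins within a few percent of $\hbar\omega_J$. As a conservative lower value for both we use

$$E_g=h\times40\ \text{GHz}=68.2\,E_r .\tag{3}$$

### E. System state prior to fluxon scattering

The qubit states $n=0$ and $n=1$ occupy the wells at $\phi_q\approx2\pi$ and $\phi_q\approx0$. The incoming fluxon has the momentum amplitude

$$a(k)=(2\pi\sigma^2)^{-1/4}\exp\Big[-\frac{(k-\bar k)^2}{4\sigma^2}-ikX_0\Big],\tag{4}$$

with $\bar k=4.8$, $\sigma=0.3$ and $X_0=-13$. This corresponds to $v/c=0.13$ and a kinetic energy of $h\times13.5$ GHz.

As usual in scattering theory, Eq. (4) specifies the incoming free packet. Time is counted from the moment when this packet is centered at $X_0$, which is 5.4 standard deviations short of $X=-4$. The detector covers $X>4$, beginning about $3\lambda_J$ beyond the qubit. We will need the two Gaussian tails

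$$\Pr(k<3)<10^{-9},\qquad \Pr(|k|>6.4)<5\times10^{-8}.\tag{5}$$

## III. Classical scattering dynamics

### A. Collective coordinate model

Since $E_L/E_0\approx0.01$, the qubit barely deforms the fluxon, and first-order soliton perturbation theory [11] applies. Equation (2) gives

$$\phi^B(X)=4\arctan\frac{s}{\cosh X},\qquad s=\sinh\frac\ell2=1.393 .\tag{6}$$

In well $n$ the qubit has the energy $\tfrac12\bar E_L(\eta_n+\phi^B)^2$, where $\eta_0=-0.8\pi$, $\eta_1=1.2\pi$ and $\bar E_L=E_LE_J/(E_L+E_J)$. In units of $E_r$, the fluxon then has the Hamiltonian

$$H_n=-\partial_X^2+U_n(X),\qquad U_n=g\,\phi^B(2\eta_n+\phi^B).\tag{7}$$

Here $g=\bar E_L/2E_r$, which we round to 1.9. The qubit splitting in these units is $g(\eta_1^2-\eta_0^2)=15.0$. Appendix A estimates the terms omitted from Eq. (7).

### B. Transmission and reflection

The bias $\phi^B$ peaks at $3.793$ when $X=0$. The potential $U_0$ is negative everywhere. It falls to $-g\eta_0^2=-12.0$ on each side of the center and has the value $-8.89$ at the center. The potential $U_1$ is a single barrier of height 81.7, or 48 GHz.

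A classical fluxon with any kinetic energy below 48 GHz is therefore transmitted for $n=0$ and reflected for $n=1$. No bounce or resonance has to be tuned. The total bias $\varphi_{\rm ext}+\phi^B$ stays between $1.2\pi$ and $2.41\pi$, away from the avoided crossings at $\pi$ and $3\pi$.

The contrast between the two states is $2\pi\bar E_L\phi^B$. It reaches 53 GHz here, whereas a connection across one cell would give only about 10 GHz.

## IV. Quantum dynamics

### A. Assignment error

A quantum fluxon can give the wrong result in three ways. It can reflect from the well, tunnel through the barrier, or arrive late. For the Hamiltonian (7), Appendices B and D prove that the first two have amplitudes

$$|r_0(k)|\le e^{-2.2k}\sinh\frac{48}{\min(k,5.7)^2}\qquad(k\ge3),\tag{8}$$

$$|t_1(k)|\le\frac{2k}{\rho\sinh2\rho},\qquad\rho=\sqrt{58.4-k^2}\qquad(0<k\le6.4).\tag{9}$$

These are inequalities at the stated parameters, not asymptotic formulas.

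**Table II.** Upper bounds on the wrong outcomes.

| $k$ | $v/c$ | reflection, $n=0$ | transmission, $n=1$ |
|---|---|---|---|
| 4.0 | 0.106 | $2.3\times10^{-6}$ | $3\times10^{-11}$ |
| 4.8 | 0.127 | $1.1\times10^{-8}$ | $5\times10^{-10}$ |
| 5.7 | 0.151 | $6\times10^{-11}$ | $2.9\times10^{-8}$ |
| 6.4 | 0.170 | $3\times10^{-12}$ | $2.1\times10^{-6}$ |

Both bounds are monotonic in $k$. Any incoming state, pure or mixed, with $4\le k\le6.4$ is thus eventually misassigned with probability below $3\times10^{-6}$. This is a velocity margin of $\pm23\%$.

For the packet (4) we can also include late arrival. Let $\epsilon_0(t)$ be the probability of $X<4$ when $n=0$, and $\epsilon_1(t)$ the probability of $X>4$ when $n=1$. Appendices C and D prove that

$$\boxed{\ \epsilon_0(t)<6\times10^{-7},\qquad\epsilon_1(t)<3\times10^{-7}\qquad\text{for all }t\ge0.9\ \text{ns}.\ }\tag{10}$$

### B. Backaction on the qubit

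Following Ref. [9], we define backaction as the probability that the qubit is no longer in its initial state after the fluxon has left. It consists of leakage and of flips between $n=0$ and $n=1$.

Leakage is controlled by energy conservation in the full circuit. We measure energy in units of $E_r$, from a resting, distant fluxon with the qubit in $n=0$. The initial energy is then at most $k^2+15.0$. The cheapest final state containing a plasmon has the qubit in $n=0$ and the fluxon trapped at the bottom of $U_0$. Its energy is at least $68.2-12.0$. No plasmon can be left anywhere in the circuit if

$$k^2+15.0<56.2,\tag{11}$$

and this holds for $|k|\le6.4$. The other wells of the qubit are also inaccessible, since the nearest lies 79 GHz above the ground state once the fluxon has left.

The argument uses only these threshold energies, and no assumption about the fluxon's path or shape. Even if every fluxon with $|k|>6.4$ caused leakage, Eq. (5) would limit it to $5\times10^{-8}$.

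Flips remain energetically possible, but they require a phase slip. Appendix E shows, to leading order in $\Delta/\hbar\omega_{01}\approx4\times10^{-5}$, that for $|k|\le6.4$

$$P_{\rm flip}\le\Big(\frac{5.5\,\Delta}{2\hbar\omega_{01}}\Big)^2<1.3\times10^{-8}.\tag{12}$$

The total is

$$P_{\rm backaction}<7\times10^{-8}.\tag{13}$$

These rare events have little effect on Eq. (10). Treating the part of the packet above $k=6.4$ as unknown changes the error amplitude by at most $2\sqrt{5\times10^{-8}}$, and flips add about $10^{-4}$. Adding both in amplitude gives an assignment error of about $2\times10^{-6}$ in the worst case.

## V. Discussion

### A. Comparison with interface scattering

**Table III.** The readout of Ref. [9] and the present one.

| | Ref. [9] | This work |
|---|---|---|
| Fluxon | classical | quantum |
| Specially sized interface JJs | three | none |
| Assignment error | not obtained | $<6\times10^{-7}$ in model (7) |
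| Backaction, same heavy fluxonium | $\lesssim4\times10^{-5}$ | $<7\times10^{-8}$ |
| Fluxon energy retained | 93–96% (main case) | all, when elastic |
| Time | $<1$ ns, estimated | 0.9 ns, including packet tails |

The backaction is lower by a factor of about 600 for the same qubit. The reason is that the fluxon of Ref. [9] has $v/c=0.6$ and enough kinetic energy to create several plasmons, whereas ours cannot create one. We claim no gain in speed, since the faster line only compensates for the slower fluxon.

### B. Trading time for accuracy

Suppose the JJs of the line are enlarged by a factor $\mu\ge1$, with $\lambda_J/a$ and the qubit unchanged. Then $E_r\to E_r/\mu$ and $g\to\mu g$, while the physical threshold energies stay fixed. Choose $\bar k=4.8\sqrt\mu$, $\sigma=0.3\mu^{1/4}$ and the readout time $T=0.9\sqrt\mu$ ns, and scale the cutoffs and contour shift in $k$ by $\sqrt\mu$.

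The variation integrals in Appendices B and C depend only on $g/k^2$ and do not change. Every other exponent in Appendices B–D is multiplied by $\sqrt\mu$. The weakest is the upper Gaussian tail, $e^{-14.2\sqrt\mu}$. In model (7), the assignment error is therefore at most a constant times $e^{-15\,T/\text{ns}}$.

### C. Limits of the analysis

Equations (8)–(10) are proved for the Hamiltonian (7). The reduction of the circuit to that Hamiltonian is perturbative and has not been checked by simulation. Equation (13) relies on the plasmon energy (3) and on the standard two-well description of phase slips. It refers to long times, as does the corresponding figure in Ref. [9].

The launcher, the detector, damping and fabrication disorder are not modeled. Equation (10) requires a launcher with a velocity spread of 6%. Intrinsic qubit relaxation adds an error of order $T/T_1$, which is $10^{-6}$ for $T_1=1$ ms. The line itself should filter radiative decay, because $\omega_{01}$ lies far below its band [8]. Finally, the design needs a heavy fluxonium with a high plasmon frequency, and it does not apply to the standard fluxonium in the main text of Ref. [9].

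## VI. Conclusion

A heavy fluxonium connected across six cells of a uniform LJJ can be read by a single fluxon that scatters elastically. With the fluxon treated quantum mechanically, the collective-coordinate model gives an assignment error below $6\times10^{-7}$ in 0.9 ns. Plasmon leakage is forbidden for all but a small tail of the packet, and the backaction is below $7\times10^{-8}$. The circuit needs one junction type and no tuned interface, and it tolerates a wide range of fluxon velocities.

## Appendix A: Corrections to the collective-coordinate model

Write $\phi_q=2\pi m+\theta$ in the well with index $m$, so that $\eta=\varphi_{\rm ext}-2\pi m$. Minimizing $\tfrac12E_J\theta^2+\tfrac12E_L(\theta-\eta-\phi^B)^2$ gives $\tfrac12\bar E_L(\eta+\phi^B)^2$. Subtracting the value at $\phi^B=0$ gives Eq. (7). The splitting $0.4\pi^2\bar E_L=h\times8.8$ GHz agrees with Table I. The omitted terms have the following sizes.

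*Deformation of the line.* The qubit exerts a force $f=\bar E_L(\eta+\phi^B)$ on $\phi^B$, which shifts the energy by $-\chi f^2/2E_0$. The continuum modes around the fluxon [12] give the static Green's function

$$G(x,x)=\int\frac{dq}{2\pi}\frac{q^2+\tanh^2(x-X)}{(1+q^2)^2}\le\frac12 .$$

The two-point response thus obeys $\chi\le2$. The shift is at most $2\bar E_L/E_0\approx2\%$ of the inductive energy.

*Virtual qubit plasmons.* A change of $\phi^B$ by one radian displaces the qubit oscillator by a coherent amplitude $\alpha\approx0.03$. The resulting correction to $U_n$ is of order $\alpha^2(\partial_X\phi^B)^2\lesssim10^{-2}$.

*Fluxon dispersion.* Relativistic corrections are of order $(v/c)^2<0.04$, and quantum fluctuations change the mass by a few percent. The lattice pinning potential is suppressed by $e^{-\pi^2\lambda_J/a}\approx5\times10^{-12}$ [5].

These terms are small smooth changes of the potential and the mass, or else are negligible. We expect them to change the exponents in Eqs. (8) and (9) by a few percent.

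## Appendix B: Reflection in state $n=0$

We use the exact equations for WKB amplitudes [13] along a complex path, as in the theory of above-barrier reflection [14]. Put $\eta=0.8\pi$ and $u=\phi^B-\eta=u_1+iu_2$. The stationary equation is

$$\psi''+Q\psi=0,\qquad Q=k^2+g(\eta^2-u^2).$$

**Bounds in a strip.** Continue $X$ to $z=x+iy$ with $|y|\le1.1$. The identity $\operatorname{Re}[2\arctan e^z-\pi/2]=\arctan(\sinh x/\cos y)$ gives

$$\cot\frac{\operatorname{Re}\phi^B}{2}=\frac{\cosh^2x-\sin^2y-s^2}{2s\cos y\cosh x}.$$

The right side increases with $\cosh x$, so $0<\operatorname{Re}\phi^B\le4\arctan(s/\cos y)$. Since $s/\cos1.1=3.071<\tan0.4\pi=3.078$, we have $|u_1|\le\eta$ throughout the strip. Consequently,

$$\operatorname{Re}Q\ge k^2+gu_2^2,\qquad|\operatorname{Im}Q|\le2g\eta|u_2| .$$

The root $\kappa=\sqrt Q$ is therefore analytic, with $\operatorname{Re}\kappa\ge k$. Also $\tan|\arg Q|\le\eta\sqrt g/k$, so that $\sec(\arg\kappa)\le1.1$ for $k\ge3$.

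With $P=k^2+g\eta^2$ we have

$$|Q|^2=(P-gu_1^2)^2+2g(P+gu_1^2)u_2^2+g^2u_2^4\ge k^4+2gPu_2^2 .$$

For $k\le5.7$, one has $2gP\eta^2\ge k^4$. Using $|u|^2\le\eta^2+u_2^2$, and the monotonicity of the lower bound for larger $k$, we find

$$|u|/|Q|\le\eta/k_*^2,\qquad k_*=\min(k,5.7).\tag{B1}$$

**Amplitude equations.** Let $w'=\kappa$, with $w$ real on the real axis. Define $A$ and $B$ by

$$\psi=\sqrt{k/\kappa}\,(Ae^{iw}+Be^{-iw}),\qquad\psi'=i\sqrt{k\kappa}\,(Ae^{iw}-Be^{-iw}).$$

Then, exactly,

$$A'=\gamma Be^{-2iw},\qquad B'=\gamma Ae^{2iw},\qquad\gamma=Q'/4Q.\tag{B2}$$

Let $f_k$ be the solution that tends to $e^{ikX}$ on the left. It starts with $|A|=1$ and $B=0$. Denote its value of $B$ on the far right by $B(k)$. Flux conservation gives $|r_0|^2=|B(k)|^2/(1+|B(k)|^2)$.

Because $\partial_y\operatorname{Im}w=\operatorname{Re}\kappa\ge k$, the curve $\Gamma$ on which $\operatorname{Im}w=1.1k$ is a graph over the real axis inside the strip. As $\gamma$ decays exponentially, the limits of $A$ and $B$ along $\Gamma$ equal those along the real axis.

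On $\Gamma$, each of $A$ and $e^{2.2k}B$ has a derivative whose modulus is $|\gamma|$ times the modulus of the other. Iterating Eq. (B2) gives

$$|B(k)|\le e^{-2.2k}\sinh V,\qquad V=\int_\Gamma|\gamma|\,|dz| .$$

Since $\kappa\,dz$ is real on $\Gamma$, we have $|dz|\le1.1\,dx$. Moreover,

$$|u'|\le2\sum_\pm\big[\cosh^2(x\pm\ell/2)-\sin^21.1\big]^{-1/2}.$$

The $x$ integral of the right side is $8K(m)$, where $K$ is the complete elliptic integral with parameter $m=\sin^21.1<0.8$. Using $K(0.8)<2.26$ and Eq. (B1),

$$V\le\frac{g\eta}{2k_*^2}\times1.1\times8\times2.26<\frac{48}{k_*^2}.$$

This proves Eq. (8), for $|B(k)|$ as well as for $|r_0|$.

**Average over the packet.** With $d=k-\bar k$,

$$\frac1{k^2}=\frac1{\bar k^2}-\frac{2d}{\bar k^3}+\frac{(2k+\bar k)\,d^2}{k^2\bar k^3}.$$

The coefficient of $d^2$ is largest at $k=3$. Hence $48/k_*^2\le2.09-0.87d+0.53d^2$ for $3\le k\le5.7$. This also holds for $k>5.7$, because the quadratic exceeds 1.7 everywhere. Therefore

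$$|B|^2\le\tfrac14\exp(-16.94-6.14d+1.06d^2),$$

and the Gaussian integral gives

$$\int_3^\infty|aB|^2dk\le\frac{e^{-16.94}}{4\sqrt{0.8092}}\exp\frac{0.09\times6.14^2}{2\times0.8092}<1.0\times10^{-7}.\tag{B3}$$

## Appendix C: Arrival time in state $n=0$

Let $\tau=E_rt/\hbar$, so that $t\ge0.9$ ns implies $\tau\ge3.3$. The fluxon state is

$$\Psi_n=(2\pi)^{-1/2}\int a(k)\,\psi_{n,k}(X)\,e^{-ik^2\tau}dk,$$

where $\psi_{n,k}$ is the scattering solution with incoming wave $e^{ikX}$. The map from $a$ to $\Psi_n$ preserves the norm.

The solution $f_k$ differs from $\psi_{0,k}$ by a scattering solution incident from the right, with amplitude of modulus $|B(k)|$. By Eqs. (5) and (B3), the function

$$\Psi_f=(2\pi)^{-1/2}\int_3^\infty a(k)f_k(X)e^{-ik^2\tau}dk$$

therefore satisfies

$$\|\Psi_0-\Psi_f\|<3.2\times10^{-5}+3.2\times10^{-4}.\tag{C1}$$

**The solution at complex $k$.** The function $f_k$ is analytic for $\operatorname{Im}k<0$. Take $k=p-i\zeta$ with $p\ge3$ and $0\le\zeta\le1.1$, keep $X$ real, and normalize $w-kX\to0$ on the left. Since $-U_0\ge0$, we have $|k/\kappa|\le1$ and $-\zeta\le\operatorname{Im}\kappa\le0$. It follows that $|e^{iw}|\le e^{\zeta X}$.

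For $\hat B=Be^{-2iw}$, Eq. (B2) reads

$$A'=\gamma\hat B,\qquad\hat B'=-2i\kappa\hat B+\gamma A.$$

The term $-2i\kappa\hat B$ can only reduce $|\hat B|$. Thus $|A|+|\hat B|\le\exp\int|\gamma|\,dX$. We use $|Q|\ge7.79-U_0$ on the four monotonic pieces of $U_0$ and obtain

$$|f_k(X)|\le Ce^{\zeta X},\qquad C^2\le\frac{19.80}{7.79}\cdot\frac{19.80}{16.67}<3.1 .\tag{C2}$$

**Contour shift.** Deform the $k$ contour to run from $3$ down to $3-1.1i$ and then horizontally. By Eq. (C2), the integrand is bounded by

$$\frac{C}{\sqrt{2\pi}\,(2\pi\sigma^2)^{1/4}}\exp\Big[\frac{\zeta^2-(p-\bar k)^2}{4\sigma^2}+\zeta(X-X_0-2p\tau)\Big].$$

This bound does not increase with $\tau$, so it suffices to take $\tau=3.3$.

On the horizontal part, $\zeta=1.1$. Integrating over $p$, squaring, and integrating over $X<4$ bounds the squared norm by

$$\frac{C^2\sigma}{\sqrt{2\pi}\,\zeta}\,e^{-2\zeta D+2\zeta^2\Sigma^2}<3.5\times10^{-8}.$$

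Here $D=X_0+2\bar k\tau-4=14.68$ and $\Sigma^2=1/4\sigma^2+4\sigma^2\tau^2=6.698$. The norm is below $1.9\times10^{-4}$.

On the vertical part, $p=3$. The exponent at $X=4$ is $-9+\zeta^2/0.36-2.8\zeta\le-8.71$, and the prefactor is below 0.811. Minkowski's inequality bounds the norm on $X<4$ by

$$0.811\,e^{-8.71}\int_0^{1.1}\frac{d\zeta}{\sqrt{2\zeta}}<2.0\times10^{-4}.$$

Adding these two norms to Eq. (C1) gives $\sqrt{\epsilon_0}<7.5\times10^{-4}$, which proves the first part of Eq. (10).

## Appendix D: Tunneling in state $n=1$

Now $Q=k^2-U_1$ is even and increases for $X>0$. We use Sonin's function [15],

$$F=|\psi'|^2+Q|\psi|^2,\qquad F'=Q'|\psi|^2,\tag{D1}$$

which is nondecreasing for $X>0$.

**Transmission amplitude.** Let $\psi_e$ and $\psi_o$ be the even and odd real solutions with $\psi_e(0)=\psi_o'(0)=1$. On the far right they approach $N_{e,o}\cos(kX+\delta_{e,o})$. Their Wronskian is 1, so

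$$|t_1|=|\sin(\delta_e-\delta_o)|=\frac1{kN_eN_o}.$$

Since $U_1(1)>58.4$, we have $Q\le-\rho^2$ on $[0,1]$. Comparison with the constant-coefficient equation gives $\psi_e'(1)\ge\rho\sinh\rho$ and $\psi_o'(1)\ge\cosh\rho$.

Both derivatives continue to grow up to the turning point, where $F=\psi'^2$. Beyond it, $F$ rises to $k^2N^2$. Hence

$$kN_e\ge\rho\sinh\rho,\qquad kN_o\ge\cosh\rho,\tag{D2}$$

which proves Eq. (9). We split the packet at $k=5.7$, above which its weight is $1.35\times10^{-3}$. Table II then gives

$$\int_3^{6.4}|at_1|^2dk<3.3\times10^{-8}.$$

**Probability at the detector.** Consider the part $\Psi$ of the state with $3\le k\le6.4$. Its weight in $X>4$ vanishes in the distant past. At any time, this weight therefore equals the accumulated current $J=2\operatorname{Im}(\Psi^*\Psi')$ at $X=4$.

We use $|J|\le\bar k|\Psi|^2+|\Psi'|^2/\bar k$ and Plancherel's theorem in time. The weight is at most

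$$\int_3^{6.4}\frac{|a|^2}{2k}\Big(\bar k|\psi_{1,k}(4)|^2+\frac{|\psi_{1,k}'(4)|^2}{\bar k}\Big)dk .$$

Equation (D1) gives $F(4)\le2k^2|t_1|^2$, and $U_1(4)<3.1$. The integrand is thus at most

$$|at_1|^2\,k\max\Big(\frac{\bar k}{k^2-3.1},\frac1{\bar k}\Big)<2.5\,|at_1|^2 .$$

By Eq. (5), the rest of the packet has norm below $2.3\times10^{-4}$. At all times,

$$\sqrt{\epsilon_1}<\sqrt{2.5\times3.3\times10^{-8}}+2.3\times10^{-4}<5.2\times10^{-4},$$

which completes the proof of Eq. (10).

## Appendix E: Phase slips

We couple the two wells by the constant matrix element $-\Delta/2$ [16]. Their detuning is $\hbar\omega_{01}(1+5\phi^B/\pi)$. To first order in $\Delta$, the local eigenstates are rotated by the angle

$$\vartheta(X)=\frac{\vartheta_\infty}{1+5\phi^B/\pi},\qquad\vartheta_\infty=\frac{\Delta}{2\hbar\omega_{01}}<2.06\times10^{-5}.$$

In this basis the channels are coupled by $2\vartheta'\partial_X+\vartheta''$.

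Parity is conserved. In each parity sector, let $\psi_0$ and $\psi_1$ be the real solutions of unit asymptotic amplitude. Their wave numbers satisfy $k_0^2=k_1^2+15.0$, with $k_1\le6.4$. The first-order transition amplitude has modulus

$$|S|=\frac{2}{\sqrt{k_0k_1}}\Big|\int_0^\infty\vartheta'\,(\psi_1\psi_0'-\psi_1'\psi_0)\,dX\Big| .\tag{E1}$$

**The well.** We apply Eq. (D1) with $Q=k_0^2-U_0$ and move inward from infinity, where $F/Q=1$. While $Q$ grows, $F/Q$ cannot grow. While $Q$ falls, $F$ cannot grow. Hence $F\le k_0^2+12.01$ everywhere, and

$$|\psi_0'|\le8.25,\qquad\psi_0^2\le\frac{k_0^2+12.01}{k_0^2+8.89}<1.07^2 .$$

**The barrier.** The argument leading to Eq. (D2) gives $|\psi_1'|\le k_1$. Integrating Eq. (D1) gives

$$\int_0^\infty|U_1'|\,\psi_1^2\,dX=k_1^2-F(0)\le1.01\,k_1^2 .$$

The last step holds because $F(0)\ge0$ for the odd solution. For the even one, $-F(0)\le81.7/N_e^2<0.01k_1^2$ by Eq. (D2).

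Since $dU_1/d\phi^B\ge2g\eta_1>14.3$, we also have

$$\int_0^\infty\frac{\vartheta'^2}{|U_1'|}\,dX\le\frac1{14.3}\int_0^\infty\Big(\frac{d\vartheta}{d\phi^B}\Big)^2d\phi^B=\frac{5\,\vartheta_\infty^2}{3\pi\times14.3}.$$

The Cauchy–Schwarz inequality then gives $\int_0^\infty|\vartheta'\psi_1|\,dX\le0.2\,k_1\vartheta_\infty$. In addition, $\int_0^\infty|\vartheta'|\,dX\le\vartheta_\infty$. Inserting these bounds into Eq. (E1),

$$|S|\le2\sqrt{k_1/k_0}\,(0.2\times8.25+1.07)\,\vartheta_\infty<5.5\,\vartheta_\infty .$$

The flip probability is the mean of $|S|^2$ over the two parities, which gives Eq. (12). The dependence of the tunneling amplitude on the tilt of the wells is neglected here. Doubling $\Delta$ would raise the total backaction bound only to about $10^{-7}$.
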